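# Near-Exponential Temporal Mode Selectivity in a Multi-Pass Raman Quantum Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

A Raman memory can store a programmable temporal mode of light, but its selectivity deteriorates as its efficiency rises. Recirculating the signal $N$ times relaxes this trade-off, with errors so far known to fall as a power of $N$. Here we prove that a smooth taper across the train of control pulses makes the convergence almost exponential. For any target waveform we construct co-propagating controls for which the storage inefficiency, plus the crosstalk summed over all orthogonal modes, is at most $3.3\times10^4e^{-3N/\ln N}$ when $N\ge30$. At bounded total pulse area, identical in-phase pulses cannot improve on $N^{-4}$, and no forward-pass protocol can improve on $\exp(-N^{1+o(1)})$. The crosstalk suppression survives loop loss and spontaneous scattering, and the same controls convert modes and bandwidths. All results are analytical and concern the standard one-dimensional memory model.

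## I. Introduction

Temporal modes give a single photon a large alphabet within one optical fiber [1]. A receiver for this alphabet must remove one chosen waveform completely while letting every orthogonal waveform pass. Because crosstalk accumulates over the alphabet, this requirement tightens as the dimension grows.

Zhang *et al.* [2] recently realized such a filter with a cesium Raman memory, addressing 30 Hermite-Gaussian modes at storage efficiencies of 32–34%. They identify the conflict between efficiency and single-mode operation as its fundamental constraint. Their simulations with optimized controls reach 91.0% efficiency, with 8.4% crosstalk. Shaping cannot remove this conflict in one pass, because the singular values of the lossless storage kernel do not depend on the control shape [3]. Frequency converters meet a similar barrier [4].

The established remedy is to divide the interaction into weaker stages. Reddy, Raymer and McKinstrie introduced this as temporal-mode interferometry, calculating selectivities near 0.98 for two stages and numerical convergence for more [5]. Quesada and Sipe showed that $N$ identical stages attenuate time-ordering corrections by powers of $N$ [6]. Burdekin *et al.* built a two-pass Raman memory and simulated optimized controls with a Schmidt number of 1.01 [7].

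Other routes to single-mode operation change the apparatus. They use a cavity, which restricts the bandwidth [8], simultaneous phase-matched counter-propagating beams [9], or Faraday interactions, which include parametric gain [10]. To our knowledge, the best possible convergence for a co-propagating Raman memory has remained undetermined.

Here we show that its optimal error is $\exp(-N^{1+o(1)})$, and we reach this scaling with explicit pulses in the loop geometry of Ref. [7]. The proof maps the $N$ passes exactly onto a continuous evolution in which a spectral gap protects all unwanted optical modes. Smooth switching is known to suppress transitions across a gap [11], and our window is a standard cutoff function [12]. The contributions here are the mapping, the resulting protocol and error bound, and the lower bounds.

## II. Multi-pass Raman quantum memory

We start from the equations used in Ref. [2], with position $z\in[0,1]$ and co-moving time $t$:

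$$
\partial_z\mathcal E=i\sqrt{d\gamma}\,\frac{\Omega}{\Gamma}\mathcal B-\frac{d\gamma}{\Gamma}\mathcal E,\qquad
\partial_t\mathcal B=-i\sqrt{d\gamma}\,\frac{\Omega^*}{\Gamma}\mathcal E-\frac{|\Omega|^2}{\Gamma}\mathcal B. \tag{1}
$$

Here $\mathcal E$ is the signal, $\mathcal B$ the spin wave, $\Omega$ the control, $d$ the optical depth, and $\Gamma=\gamma+i\Delta$ the complex detuning. Define

$$
\delta=\frac\gamma\Delta,\quad \Delta'=\frac{|\Gamma|^2}{\Delta},\quad \varphi=\frac{d\gamma}{\Delta'},\quad \chi(t)=\int^t\frac{|\Omega|^2}{\Delta'},\quad g=-\frac{\sqrt{d\gamma}}{\Delta'}\,\Omega e^{i\chi}.
$$

The substitution $\mathcal E=e^{i\varphi z}E$, $\mathcal B=e^{i(\varphi z+\chi)}B$ gives

$$
\partial_zE=-(1+i\delta)gB-\delta\varphi E,\qquad
\partial_tB=(1+i\delta)g^*E-\frac{\delta}{\varphi}|g|^2B. \tag{2}
$$

The Stark phase $\chi$ depends only on $|g|$, so a suitably chirped control realizes any $g$. In Ref. [2], $\delta$ is of order $10^{-4}$. Except in Proposition 5 we take the lossless Raman limit,

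$$
\partial_zE=-gB,\qquad \partial_tB=g^*E. \tag{3}
$$

A delay loop, longer than the pulse, returns the transmitted signal to the cell with its phase locked. The spin wave stays in place. Pass $j=0,\dots,N-1$ uses a control $g_j$ of coupling strength $C_j=\|g_j\|$. We call $\sum_jC_j$ the total area. The total control energy is proportional to $\sum_jC_j^2$.

Let $K$ map the input signal to the final spin wave. For a normalized target $f$, completed to an orthonormal basis by $f_1,f_2,\dots$, define

$$
\eta=\|Kf\|^2,\qquad X=\sum_{m\ge1}\|Kf_m\|^2,\qquad \epsilon=(1-\eta)+X. \tag{4}
$$

The total crosstalk $X$ is independent of the completion and bounds the crosstalk in an alphabet of any size.

The error $\epsilon$ also controls the usual figures of merit. If $\lambda_1\ge\lambda_2\ge\cdots$ are the singular values of $K$, then

$$
\frac{\lambda_1^2}{\sum_k\lambda_k^2}\ \ge\ \frac{\lambda_1^4}{\sum_k\lambda_k^2}\ \ge\ \frac{\eta^2}{\eta+X}\ \ge\ 1-\epsilon .
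$$

The first ratio is the single-modeness of Ref. [2], evaluated without truncating the mode space. The second is the selectivity of Refs. [4,5].

## III. Control sequence

Let $x(t)=\int_{-\infty}^t|f|^2$ be the integrated-intensity coordinate familiar from single-pass theory [3,13]. Choose a real window $c(s)$ supported on $[0,N]$, with $c(N-s)=c(s)$ and $\int c=\Theta$. The controls are

$$
g_j(t)=f(t)\,c\big(j+x(t)\big). \tag{5}
$$

Each pulse is the target waveform multiplied by one segment of the window. The taper therefore continues *within* each pulse. Changing only the pulse energies would give a staircase window, whose jumps would spoil the smoothness used below.

Light at times where $f=0$ does not interact. For the remainder, write $E=f(t)\,a(z,s)$ during pass $j$, with $s=j+x(t)$. This change of variable preserves norms and joins the passes into one problem:

$$
\partial_za=-c(s)B,\qquad \partial_sB=c(s)a,\qquad a(0,s+1)=a(1,s). \tag{6}
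$$

We extend Eq. (6) to all $s$, with $c=0$ outside $[0,N]$.

Now examine the fields on the slanted lines $s+z=\tau$. The state $\Psi(\tau)=\big(a(z,\tau-z),B(z,\tau-z)\big)$ obeys

$$
\partial_\tau\Psi=[L_0+W(\tau)]\Psi,\quad
L_0=\begin{pmatrix}-\partial_z&0\\0&0\end{pmatrix},\quad
W=c(\tau-z)J,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{7}
$$

The loop condition becomes a periodic boundary condition on the optical component. The memory is thus equivalent to a ring filled with atoms. The optical components of $\Psi(0)$ and $\Psi(N+1)$ are the input and output waveforms at $x=1-z$. We denote the unitary evolution between these times by $U$.

The optical Fourier modes $|n\rangle=(e^{2\pi inz},0)$ correspond to the waveforms $f(t)e^{-2\pi inx(t)}$ and have frequencies $2\pi n$ under $L_0$. The target $|0\rangle$ and all spin waves have frequency zero. Every optical mode orthogonal to the target is separated from them by a gap of at least $2\pi$, whatever the shape of $f$.

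For $N\ge30$ we choose

$$
k=\Big\lfloor\frac{3N}{2\ln N}\Big\rfloor,\qquad H=\sum_{i=1}^{k+2}\frac1i,\qquad \ell_i=\frac{N}{iH},\qquad c=\Theta\,w_1*\cdots*w_{k+2}, \tag{8}
$$

where $w_i$ equals $1/\ell_i$ on $[0,\ell_i]$ and vanishes elsewhere. The widths sum to $N$. The only parameter left to calibrate is $\Theta$, which is set so that $\langle0|U|0\rangle=0$. This setting does not depend on $f$.

## IV. Mode-selective storage and filtering

Our main result bounds inefficiency and crosstalk together (Appendix A).

**Theorem 1.** *For each $N\ge30$ there is a $\Theta\in(0,1.6)$ such that, for every target $f$, the controls (5) and (8) give*

$$
\epsilon\le3.3\times10^4\exp\!\Big(-\frac{3N}{\ln N}\Big). \tag{9}
$$

*Their total area is below 2, and $\sum_jC_j^2\le2.56\,(\ln N)/N$.*

This guarantees $\epsilon<1.1\times10^{-7}$ with 30 passes and $\epsilon<10^{-12}$ with 50. The whole train uses less energy than the single pulse with $C=0.60$ that stores 30% in the simulations of Ref. [2].

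Repeating one pulse cannot reproduce this convergence, even if its shape is optimized (Appendix B).

**Proposition 2.** *For $N$ identical in-phase controls of arbitrary shape and bounded total area,*

$$
\liminf_{N\to\infty}N^4\epsilon\ge\frac{\pi^4}{576}.
$$

Conversely, no other choice of forward passes can raise the power of $N$ in the exponent of Eq. (9) (Appendix C).

**Theorem 3.** *Fix $A>0$ and $\alpha>0$. For all sufficiently large $N$, every protocol of $N$ forward passes with total area at most $A$ has*

$$
\epsilon\ge\exp(-N^{1+\alpha}).
$$

*This holds for arbitrary complex controls, even if arbitrary unitary mode transformations act on the light between passes.*

For any area budget $A\ge2$, Theorems 1 and 3 show that $[\ln(1/\epsilon)]^{1+o(1)}$ passes are necessary and sufficient. Identical pulses need at least a constant times $\epsilon^{-1/4}$.

Simpler windows already give any desired power law, with exact leading coefficients (Appendix D).

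**Proposition 4.** *Fix an integer $p\ge0$ and take $c(s)\propto\sin^p(\pi s/N)$ on $[0,N]$. For a suitable $\Theta=\pi/2+O(N^{-2})$,*

$$
\epsilon=\zeta(2p+2)\Big(\frac{\pi\,p!}{I_p}\Big)^2\frac{1+O(1/N)}{(2N)^{2p+2}},\qquad I_p=\int_0^\pi\sin^p\theta\,d\theta . \tag{10}
$$

**Table I.** Leading terms of the error. The last column evaluates these terms only and is not a finite-$N$ bound.

| Controls | Leading term | At $N=10$ |
|---|---|---|
| Identical, matched to $f$ | $0.411\,N^{-2}$ | $4\times10^{-3}$ |
| Identical, any shape (lower bound) | $0.169\,N^{-4}$ | $2\times10^{-5}$ |
| $\sin^2$ window | $0.254\,N^{-6}$ | $3\times10^{-7}$ |
| $\sin^4$ window | $4.00\,N^{-10}$ | $4\times10^{-10}$ |

The suppression of crosstalk does not rely on a lossless apparatus. Restore all terms in Eq. (2), give the loop an amplitude transmission $e^{-\kappa_0}$, and set $\kappa=\kappa_0+\delta\varphi$ and $\nu=e^{2\kappa}-1$. In Eq. (5), replace $f$ by

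$$
\tilde f(t)=f(t)\sqrt{\frac{\nu}{2\kappa\,[1+\nu x(t)]}} \tag{11}
$$

and $x$ by $\tilde x=\int^t|\tilde f|^2$. Appendix E proves the following.

**Proposition 5.** *Let $|\delta|\le10^{-2}$, $d\ge100$ and $N\ge30$. With these controls and the window of Theorem 1, the total crosstalk from modes orthogonal to $f$ satisfies*

$$
X\le3.5\times10^4\,e^{4\kappa}\,e^{-3N/\ln N}.
$$

## V. Mode and bandwidth conversion

After writing, the transmitted light is switched out of the loop. A read train with the same window, built from another waveform $f'$, then retrieves the spin wave. The waveforms $f$ and $f'$ may differ in shape and duration.

**Corollary 6.** *Under the conditions of Theorem 1, the complete write-and-read map $M$ satisfies, for a scalar $m$,*

$$
\big\|M-m|f'\rangle\langle f|\big\|\le\sqrt{2\epsilon},\qquad |m|\ge1-\epsilon-3.2\Big(\frac{\ln N}{N}\Big)^2 . \tag{12}
$$

The proof is in Appendix A. Both the accepted and the emitted waveforms are therefore accurate to a near-exponentially small error. The total efficiency $|m|^2$ exceeds 91% at $N=30$ with forward retrieval. Its guaranteed convergence is only polynomial, because forward readout is matched to the mirror image of the stored spin wave.

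## VI. Discussion

The power-law errors of a repeated-pulse memory come from switching the interaction on and off abruptly. A taper that continues through the individual pulses removes them and achieves the optimal pass count up to an $o(1)$ in its exponent. The protocol combines two demonstrated capabilities: the amplitude and phase shaping of Ref. [2] and the switched loop of Ref. [7].

These are theoretical guarantees, and no experiment or simulation is reported. The model omits transverse structure, atomic motion, ground-state decoherence and four-wave mixing. Pulse-shaping errors will set a floor on the crosstalk in practice. Orthogonal modes are transmitted with probability at least $1-\epsilon$ in the lossless model, but we do not claim that their shapes are preserved to that accuracy.

Loss also reduces the efficiency, even though it preserves the crosstalk suppression. Long trains would need loops far better than the 63.5% transmission of Ref. [7]. The sine windows with a modest number of passes are thus the natural first test, particularly for high-dimensional receivers and for measurements of a weak mode beside a bright one.

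## Appendix A: Error bound for tapered controls

### 1. Reciprocity

Let $\Pi$ project onto $\ker L_0$, which consists of $|0\rangle$ and all spin waves. Define $\mathcal R(a,B)(z)=(a(1-z),-B(1-z))$. Since $c$ is symmetric, Eq. (7) is invariant under $\mathcal R$ combined with $\tau\to N+1-\tau$. Hence

$$
U^\dagger=\mathcal RU\mathcal R,\qquad \mathcal R|n\rangle=|{-n}\rangle,\qquad \mathcal R\Pi=\Pi\mathcal R. \tag{A1}
$$

It follows that

$$
\Lambda:=\sum_{n\ne0}\|\Pi U^\dagger|n\rangle\|^2=\sum_{n\ne0}\|\Pi U|n\rangle\|^2=X+\sum_{n\ne0}|\langle n|U|0\rangle|^2 .
$$

Unitarity gives $1-\eta=\sum_n|\langle n|U|0\rangle|^2$. With the real amplitude $r_0=\langle0|U|0\rangle$, we obtain

$$
\epsilon=r_0^2+\Lambda. \tag{A2}
$$

### 2. Window estimates

The window (8) is nonnegative, symmetric and $C^k$. Differentiating each of its first $j$ factors once gives

$$
\|c^{(j)}\|_1\le\Theta\prod_{i\le j}\frac2{\ell_i}=\Theta\,j!\Big(\frac{2H}N\Big)^j,\qquad j\le k+1. \tag{A3}
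$$

For $N\ge30$ we have $k\ge13$ and $k+2\le0.51N$. Thus $H\le\ln(k+2)+0.62\le\ln N$, and $H/N\le0.114$.

For $\Theta\le1.6$, the total area is at most $\Theta+\|c'\|_1<2$. Since $\sup c\le\Theta/\ell_1$, we also have $\sum_jC_j^2=\int c^2\le\Theta^2H/N\le2.56(\ln N)/N$.

### 3. Calibration

Let $P_0$ project onto $|0\rangle$ and the uniform spin wave $|B_0\rangle$. On this plane the generator is $\bar c(\tau)J$, where $\bar c(\tau)=\int_0^1c(\tau-z)\,dz$ has integral $\Theta$. The coupling to the complement has norm $\sigma(\tau)=\|c(\tau-\cdot)-\bar c(\tau)\|$. Now

$$
c(\tau-z)-\bar c(\tau)=-\int_0^1c'(\tau-y)\,[\mathbf 1_{z>y}-(1-y)]\,dy ,
$$

and the bracket has $L^2(dz)$ norm $\sqrt{y(1-y)}$. Therefore $D:=\int\sigma\le\frac\pi8\|c'\|_1$.

Start from $|0\rangle$. Both diagonal blocks of the generator are anti-Hermitian, so Duhamel's formula bounds the nonuniform component by $\int_0^\tau\sigma$. Inserting this into the equation for the uniform component gives

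$$
\|(1-P_0)U|0\rangle\|\le D,\qquad
\big\|P_0U|0\rangle-\cos\Theta|0\rangle-\sin\Theta|B_0\rangle\big\|\le\tfrac12D^2 . \tag{A4}
$$

For the window (8), $D\le1.26(\ln N)/N<0.15$. Since $\cos1.6<-0.029$, we have $r_0<0$ at $\Theta=1.6$. At $\Theta=0$ we have $r_0=1$. By continuity, $r_0=0$ at some intermediate value.

### 4. Leakage across the gap

**Lemma.** *Let $L_0$ generate a contraction semigroup. Let $W(\tau)$ be bounded, $C^k$ in operator norm and zero outside $[0,N+1]$, and suppose $L_0+W$ generates contractive evolution. If $\Psi(0)$ is a unit vector in $\ker L_0$, then for every $R>0$,*

$$
\|\Psi^{(k)}(\tau)\|\le\frac{k!}{R^k}\exp\!\int\omega,\qquad \omega(\tau)=\sum_{j=1}^k\frac{R^j}{j!}\|W^{(j)}(\tau)\| .
$$

*Proof.* Extend $\Psi$ as a constant to $\tau<0$. It solves the Volterra equation

$$
\Psi(\tau)=\Psi(0)+\int_0^\infty e^{yL_0}(W\Psi)(\tau-y)\,dy .
$$

The convolution commutes with differentiation, so iteration converges in $C^k$ on bounded intervals.

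For $1\le m\le k$, the derivative $\Psi^{(m)}$ solves the original evolution with zero initial data and source $\sum_{j=1}^m\binom mjW^{(j)}\Psi^{(m-j)}$. By contractivity, its norm is at most the time integral of the norm of that source. Thus $Y=\sum_{m=0}^kR^m\|\Psi^{(m)}\|/m!$ satisfies $Y(\tau)\le1+\int_0^\tau\omega Y$. Grönwall's inequality completes the proof. ∎

For $\tau\ge N+1$, the amplitude $\langle n|\Psi\rangle$ oscillates at frequency $2\pi n$. Hence $(2\pi|n|)^k|\langle n|\Psi\rangle|\le\|\Psi^{(k)}\|$. Taking the supremum over $\Psi(0)$ yields

$$
\|\Pi U^\dagger|n\rangle\|\le\frac{\beta}{|n|^k},\qquad \beta=\frac{k!}{(2\pi R)^k}\exp\!\int\omega . \tag{A5}
$$

To evaluate $\beta$, note that $\|W^{(j)}(\tau)\|=\sup_{[\tau-1,\tau]}|c^{(j)}|$. On any interval, twice the supremum of $|F|$ is at most the sum of its two endpoint values and $\int|F'|$. This gives

$$
\int\|W^{(j)}\|\le\|c^{(j)}\|_1+\tfrac12\|c^{(j+1)}\|_1 .
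$$

With $R=N/(4H)$, Eq. (A3) implies

$$
\int\omega\le\Theta\sum_{j\ge1}2^{-j}\Big[1+(j+1)\frac HN\Big]=\Theta\Big(1+\frac{3H}N\Big)<2.15 .
$$

Also $k/(2\pi R)\le3/\pi$. Using $k!\le e\sqrt k\,(k/e)^k$ and $\sqrt k\,(3/\pi)^k\le[2e\ln(\pi/3)]^{-1/2}<2$, we find

$$
\beta\le2e^{3.15}e^{-k}\le127\,e^{-3N/(2\ln N)} .
$$

Finally, $\Lambda\le2\zeta(2k)\beta^2\le3.3\times10^4e^{-3N/\ln N}$. Together with Eq. (A2) and $r_0=0$, this proves Theorem 1. ∎

### 5. Retrieval

In ring coordinates the retrieval map $K'$ is the spin-to-light block of the same $U$, and $M=K'K$. On the optical space put $P=|0\rangle\langle0|$ and $Q=1-P$. By Eq. (A1), both $KQ$ and $QK'$ have Hilbert-Schmidt norm $\sqrt X$. The two terms in

$$
M-PMP=QK'K+PK'KQ
$$

have orthogonal ranges, so their sum has norm at most $\sqrt{2X}$.

Let $\psi=K|0\rangle$, which is real. Equation (A1) gives $m=\langle0|M|0\rangle=-\int_0^1\psi(z)\psi(1-z)\,dz$. We have $\|\psi\|^2=\eta$, and the nonuniform part of $\psi$ has norm at most $D$. Hence $|m|\ge\eta-2D^2$, proving Corollary 6. ∎

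## Appendix B: Identical control pulses

Use the integrated-intensity coordinate of the common control, of strength $C=\Theta/N$. Each pass is then Eq. (6) on the unit square with $c=C$. Its unitary is $U_1=1+CJP_0+O(C^2)$, so

$$
U_1^N=e^{\Theta JP_0}+O(1/N). \tag{B1}
$$

It suffices to consider subsequences with $\epsilon\to0$. On these $\lambda_1\to1$, so $\cos\Theta\to0$ and $\liminf\Theta\ge\pi/2$.

Fix $n\neq0$. Let $\theta_n=O(C^2)$ be the small root of $\theta(\theta+2\pi n)=C^2$. Put $\omega_n=\theta_n+2\pi n$ and $b_n=C/(i\omega_n)$. Substitution shows that

$$
(1,b_n)\,e^{i(\omega_ns+\theta_nz)}\qquad\text{and}\qquad(-b_n,1)\,e^{i(\theta_ns+\omega_nz)}
$$

solve the field equations. Their input data $\Phi_n$ and $\Xi_n$ are eigenvectors of $U_1$ with eigenvalue $e^{i\theta_n}$, whose $N$th power is $1+O(1/N)$.

Let $v_0=1$ and $v_n(y)=e^{i\omega_ny}$. These functions are orthonormal up to $O(C^2)$, and

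$$
(v_n,0)=\Phi_n-b_n|B_0\rangle+O(C^3),\qquad (0,v_n)=\Xi_n+b_n|0\rangle+O(C^3).
$$

Moreover, $\langle\Xi_m|\Phi_n\rangle=O(C^3)$, while $\langle0|\Phi_n\rangle$ and $\langle\Xi_m|B_0\rangle$ are $O(C^2)$. With Eq. (B1), the elements $K_{mn}=\langle v_m,Kv_n\rangle$ are, for $m,n\neq0$,

$$
\begin{aligned}
K_{00}&=\sin\Theta+O(C),& K_{0n}&=b_n(1-\cos\Theta)+O(C^2),\\
K_{m0}&=-b_m^*(1-\cos\Theta)+O(C^2),& K_{mn}&=b_m^*b_n\sin\Theta+O(C^3).
\end{aligned}
$$

Fix a cutoff $n_0$, and let $b^2=\sum|b_n|^2$ over $0<|n|\le n_0$. Compress $K$ to the span of $v_0$ and $\sum b_n^*v_n/b$. The resulting matrix has determinant $2b^2(1-\cos\Theta)+O(C^3)$. The modulus of this determinant is at most $\lambda_1\lambda_2\le\lambda_2$.

As $N\to\infty$ and then $n_0\to\infty$, we have $b^2/C^2\to1/12$. Hence $\liminf N^2\lambda_2\ge\pi^2/24$. The min-max principle gives $X\ge\lambda_2^2$ for every target, proving Proposition 2. ∎

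## Appendix C: Lower bound for arbitrary controls

We find an input orthogonal to $f$ that drives the atoms appreciably during one pass. We then show that the other passes cannot cancel its effect too accurately. Assume $\epsilon<1/2$, since otherwise there is nothing to prove.

### 1. The stored spin wave

Let $S=\sum_jC_j^2\le A^2$, and let $y=1-S^{-1}\int^t|g|^2$, with the integral running through all passes. Where $g\ne0$, write the field entering the cell as $g(t)v(y)/\sqrt S$. A normalized input gives $\|v\|^2\le N$, because each pass contributes at most 1. Solving Eq. (3) gives the Bessel-kernel formula [3]

$$
B(z)=\sqrt S\int_0^1J_0\big(2\sqrt{Szy}\big)v(y)\,dy=\sqrt S\sum_{m\ge0}\frac{(-Sz)^m}{(m!)^2}\mu_m, \tag{C1}
$$

where $\mu_m=\int_0^1y^mv\,dy$.

Since $|J_0|\le1$, each light-spin block of pass $j$ has Hilbert-Schmidt norm at most $C_j$. These norms are subadditive under products of unitaries. Therefore $\frac12\le\eta\le(\sum_jC_j)^2\le NS$, so $S\ge1/(2N)$. For the same reason, the light-to-light block $T$ of any initial part of the protocol satisfies $\operatorname{Tr}(1-TT^\dagger)\le A^2$.

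### 2. An unwanted input

Some pass occupies a $y$ interval of length at least $1/N$. In it, place $n_A=\lceil4A^2\rceil+1$ disjoint, $L^2$-normalized copies $h_i$ of a fixed smooth real bump, each of width $1/(Nn_A)$.

For an input $u$ we have $\int h_iv=\langle\xi_i,u\rangle$, where $\xi_i=T^\dagger(gh_i/\sqrt S)$ and $T$ describes everything preceding this pass. The Gram matrix $G$ of the $\xi_i$ obeys $1-G\ge0$ and $\operatorname{Tr}(1-G)\le A^2$. Two diagonal entries of $1-G$ therefore sum to at most $1/2$. The Gram matrix of the corresponding two vectors has both eigenvalues at least $1/2$.

Choose a unit vector $u\perp f$ in their span. Its two squared overlaps sum to at least $1/2$, so one bump $h$ satisfies $|\int hv|\ge1/2$.

### 3. Limits on cancellation

Jackson's theorem [14] states that, for $h\in C^r[0,1]$ and $M\ge r$, some polynomial $P$ of degree at most $M$ satisfies $\|P-h\|_\infty\le c_rM^{-r}\|h^{(r)}\|_\infty$. Here $\|h^{(r)}\|_\infty=O(N^{r+1/2})$. Take $M=\lceil N^{1+\alpha/2}\rceil$ and fix $r>2/\alpha$. For large $N$ the approximation error is below $1/(4\sqrt N)$. Thus $|\int Pv|\ge1/4$ and $\|P\|\le2$.

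The absolute values of the coefficients of a polynomial of degree $M$ sum to at most $12^M$ times its $L^2[0,1]$ norm. To see this, expand it in normalized shifted Legendre polynomials. Their coefficient sums are $\sqrt{2n+1}\,P_n(3)\le\sqrt{2n+1}\,6^n$, and Cauchy-Schwarz gives the factor $(M+1)6^M\le12^M$.

Consequently $|\mu_m|\ge12^{-M}/8$ for some $m\le M$. Since $S\ge1/(2M)$, the corresponding Taylor coefficient in Eq. (C1) has modulus at least $e^{-3M\ln M-O(M)}$. By the coefficient inequality again, the Taylor polynomial of $B$ of degree $2M$ has norm at least $e^{-3M\ln M-O(M)}$. The remainder is at most

$$
A\sqrt N\sum_{m>2M}\frac{A^{2m}}{(m!)^2}\le e^{-4M\ln M+O(M)},
$$

which is negligible in comparison. Hence

$$
\epsilon\ge\|Ku\|^2\ge e^{-6M\ln M-O(M)}\ge e^{-N^{1+\alpha}}
$$

for large $N$. All constants depend only on $A$ and $\alpha$, which proves Theorem 3. ∎

## Appendix D: Sine windows

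For these windows Eq. (A4) holds with $D=O(1/N)$, reading $\|c'\|_1$ as the total variation when $p=0$. Thus $r_0=0$ at some $\Theta=\pi/2+O(N^{-2})$. There $\epsilon=\Lambda$ and $U|0\rangle=|B_0\rangle+O(1/N)$.

Start from a unit vector $\Psi(0)\in\ker L_0$, with constant optical amplitude $u_0$. Put $u(s)=a(0,s)$, $\bar B(s)=\int_0^1B\,dz$ and $q=c\bar B$. Equation (6) becomes

$$
\partial_sB=cu-c^2\!\int_0^zB\,dz',\qquad u(s)=u_0-\sum_{j\ge1}q(s-j). \tag{D1}
$$

The output amplitude in mode $n\ne0$ is $-\int q(s)e^{2\pi ins}ds$.

We have $\|B\|\le1$ by conservation of excitation number, and $c^{(m)}=O(N^{-m-1})$. Induction in Eq. (D1) gives, between consecutive integers and uniformly in $\Psi(0)$,

$$
\|\partial_s^mB\|=O(N^{-m}),\qquad q^{(m)}=O(N^{-m-1}),\qquad u^{(m)}=O(N^{-m}).
$$

The same equations show that $B$ is $C^p$ in $s$. Hence $q^{(p)}$ jumps only at $0$ and $N$, and its lower derivatives are continuous. At each interior integer, $u^{(p)}$ jumps by $O(N^{-p-1})$, so $q^{(p+1)}$ jumps by $O(N^{-p-3})$. The piecewise derivative $q^{(p+1)}$ therefore has total variation $O(N^{-p-2})$.

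Integration by parts now gives

$$
|\langle n|U|\Psi(0)\rangle|=\frac{c^{(p)}(0^+)}{(2\pi|n|)^{p+1}}\,\big|\bar B(0)-(-1)^p\bar B(N)\big|+O\big((N|n|)^{-p-2}\big).
$$

Here $\bar B(0)=\langle B_0|\Psi(0)\rangle$ and $\bar B(N)=\langle0|\Psi(0)\rangle+O(1/N)$. The supremum of $|\bar B(0)-(-1)^p\bar B(N)|$ over $\Psi(0)$ is thus $\sqrt2+O(1/N)$. Squaring, summing over $n\neq0$, and inserting $c^{(p)}(0^+)=\Theta\,p!\,(\pi/N)^{p+1}/I_p$ yields Eq. (10). ∎

## Appendix E: Loop loss and spontaneous scattering

Repeat the construction of Sec. III with $\tilde f$, and factor $e^{\kappa_0z}$ out of both fields. The boundary condition is again periodic, with

$$
L_0=\begin{pmatrix}-\partial_z-\kappa&0\\0&0\end{pmatrix},\qquad
W=(1+i\delta)\,cJ-\frac\delta\varphi\,c^2\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$

The evolution is contractive, because $\kappa\ge\delta\varphi>0$ implies

$$
\operatorname{Re}\langle\Psi,(L_0+W)\Psi\rangle=-\int_0^1\Big[\kappa|a|^2+\frac\delta\varphi c^2|B|^2+2\delta c\operatorname{Im}(B^*a)\Big]dz\le0 .
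$$

Apply the lemma to the adjoint evolution, generated by $[L_0+W(N+1-\tau)]^\dagger$. All spin waves lie in $\ker L_0^\dagger$, and the eigenvalue of $|n\rangle$ has modulus at least $2\pi|n|$. The spin wave stored from $|n\rangle$ therefore has norm at most $\beta|n|^{-k}$, with $\beta$ as in Eq. (A5) for the new $W$.

Let $F(\tau)=\sum_{j=0}^k(R^j/j!)\sup_{[\tau-1,\tau]}|c^{(j)}|$. The estimates of Appendix A give $\int F\le\Theta(2+4H/N)<4$. The inequality $\sup|c^{(j)}|\le\frac12\|c^{(j+1)}\|_1$ gives $\sup F\le4\Theta H/N<0.73$. By the Leibniz rule and $\delta/\varphi=(1+\delta^2)/d$,

$$
\int\omega\le2.15\,|1+i\delta|+\frac{1+\delta^2}{d}\int F^2<2.18 .
$$

Hence $\beta\le131\,e^{-3N/(2\ln N)}$.

A physical input $\tilde f(t)u(\tilde x)$ corresponds to the initial ring field $e^{\kappa\tilde x}u(\tilde x)$ at $\tilde x=1-z$. This field has no $|0\rangle$ component exactly when the input is orthogonal to $\tilde fe^{\kappa\tilde x}$. Equation (11) gives $e^{2\kappa\tilde x}=1+\nu x$, so $\tilde fe^{\kappa\tilde x}$ is proportional to $f$.

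The input and output rescalings each have norm at most $e^\kappa$. Thus $X\le2\zeta(2k)\,e^{4\kappa}\beta^2$, proving Proposition 5. ∎
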